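\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\L{\mathcal{L}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\dv}{div}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\title[Batyrev--Borisov threefolds and the quintic]{Simply connected Batyrev--Borisov threefolds are connected to the quintic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
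\begin{abstract}
We prove that every simply connected Calabi-Yau threefold given by a nef partition, in any codimension, can be joined to the quintic by birational maps and deformations of projective Calabi-Yau threefolds with canonical singularities. The proof reduces to the Kreuzer-Skarke theorem on hypersurfaces and needs no classification of nef partitions.
\end{abstract}
\maketitle

\section{Introduction}

The construction of Batyrev and Borisov \cite{Ba,Bo,BB} produces Calabi-Yau varieties from the following data. Let $N\cong\Z^d$ and $M$ be dual lattices. A \emph{nef partition} is a decomposition $\Delta=\Delta_1+\cdots+\Delta_r$ of a reflexive polytope in $M_\R$ into lattice polytopes containing the origin. For generic coefficients, the equations
\begin{equation}\label{eq:ci}
f_i=\sum_{m\in\Delta_i\cap M}c_{i,m}\chi^m=0,\qquad i=1,\dots,r,
\end{equation}
define a complete intersection in the torus $\operatorname{Spec}\C[M]$. We assume as usual that the partition is irreducible, meaning that no proper partial sum of the $\Delta_i$ has the origin in its relative interior. If $d-r=3$, the closure of \eqref{eq:ci} in a maximal projective crepant partial resolution of the toric variety of $\Delta$ is a smooth Calabi-Yau threefold. We call it a \emph{Batyrev--Borisov threefold}.

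Reid's fantasy \cite{Re}, in the projective form given to it by Gross \cite{Gr}, asks whether simply connected Calabi-Yau threefolds form a single web under contractions and smoothings. In this paper a \emph{Calabi-Yau threefold} is a normal complex projective threefold with canonical singularities, $K\sim0$ and $H^1(\O)=0$. Two of them are \emph{linked}, written $X\approx X'$, if they are joined by a finite chain in which neighbors are either birational or fibers of a flat projective family of Calabi-Yau threefolds over a connected base. We use the same notation for varieties birational to them. Our goal is the following result.

\begin{thm}\label{main}
Every simply connected Batyrev--Borisov threefold is linked to the quintic.
\end{thm}

We actually use only the vanishing of $H_1(X,\Z)$. We also allow ambient spaces that are neither Gorenstein nor Fano, and Newton polytopes that are not maximal (Theorem \ref{general}).

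Connectedness was known for two large subclasses. Complete intersections in products of projective spaces were connected by Green and H\"ubsch \cite{GH}; see also \cite{Wa}. For toric hypersurfaces, following \cite{ACJM,CGGK,AKMS}, Kreuzer and Skarke \cite{KS} listed all reflexive four-polytopes by computer and found that any two are joined by a chain of inclusions. Fredrickson \cite{Fr} showed that each such inclusion yields an extremal transition between smooth threefolds, and suggested applying his results to complete intersections. That suggestion was our starting point. More recently, Anderson, Gray, Nally and Taylor \cite{AGNT} connected the non-fibered members of the same two classes to fibered ones, and Ghirlanda \cite{Gh} classified low-dimensional complete intersections from nef partitions in fake weighted projective spaces. General nef partitions have not been classified, even for $r=2$.

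\bigskip

The paper is arranged as follows. Section 2 introduces \emph{systems}, which are nef partitions from which one may delete rays and monomials, and gives several ways to link them. Section 3 contains the main combinatorial tool. We choose positive relations of minimal volume among the crepant toric valuations, and an averaging argument bounds their coefficients. This presents our threefold either as a degenerate weighted complete intersection or as a genus one or K3 fibration whose fibers have small weights. Section 4 treats the first case. Section 5 simplifies the base of a fibration, and Section 6 handles the one case left over, a K3 fibration with a double fiber. Section 7 assembles the proof and returns to the fans of \cite{Fr}.

\bigskip

The difficulty lies in the singularities of the ambient space. A smooth projective toric variety always has rays $b_0,\dots,b_\ell$ with $\sum b_j=0$ \cite{Ba91}, and so is birationally fibered in projective spaces. In a singular one the coefficients of all relations may be large. Our substitute is a step function with mean $(n+1)/2$, where $n$ is the dimension of the fiber cut out by the relation. A value below $2$ at a nonzero lattice point produces a new crepant valuation. Dimension three is the borderline case, and most of the work goes into analyzing equality.

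Two limits of the theorem should be stated. The intermediate threefolds may be singular, and we do not claim that they all have crepant resolutions. Also, the case $r\ge2$, $H_1(X,\Z)\ne0$ is left open.

\section{Systems and links between them}

A finite set of vectors is \emph{balanced} if it satisfies a linear relation with all coefficients positive; the empty set counts as balanced. It is \emph{complete} if it is balanced and spans the ambient space. A \emph{positive circuit} is a minimal nonempty balanced set. We write $\{c\}=c-\fl c$.

\subsection{Systems}
The next definition is a variant of the generalized nef partitions of \cite{Ma,ACG}.

\begin{definition}
A \emph{system} consists of nonempty finite sets $A_i\subset M\setminus0$ and $B_i\subset N\setminus 0$, for $1\le i\le r$, such that $A=\bigcup A_i$ and $B=\bigcup B_i$ are complete and
\begin{equation}\label{eq:pair}
\langle a,b\rangle\ge-\delta_{ij}\qquad(a\in A_i,\ b\in B_j).
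\end{equation}
The index $i$ is called the \emph{color}, and $d-r$ the \emph{dimension}. The system is \emph{connected} if $A_I=\bigcup_{i\in I}A_i$ is not balanced for any proper nonempty set $I$ of colors. We write $Z(A)$ for the subvariety of the torus cut out by very general Laurent polynomials $f_i$ with exponents in $A_i\cup\{0\}$.
\end{definition}

The nonzero lattice points of an irreducible nef partition and of its dual \cite{Bo} form a connected system. Put
$$\varphi_i(u)=-\min_{a\in A_i\cup\{0\}}\langle a,u\rangle,\qquad \varphi_I=\sum_{i\in I}\varphi_i,\qquad\varphi=\sum_{i=1}^r\varphi_i.$$
These functions are nonnegative, subadditive and integral on $N$, and $\varphi>0$ away from the origin. A vector $u\in N$ is \emph{admissible} if $\varphi(u)=1$. Its color is the $i$ with $\varphi_i(u)=1$. The elements of $B$ are admissible, and any admissible vector may be added to $B$.

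Suppose that $A_I$ is balanced, and let $J$ be the complement of $I$. Then $A_I$ vanishes on $B_J$. In a positive relation on $B$, the partial sum over $B_I$ is killed by $A_I$ and is nonnegative on $A_J$, so it is zero. Thus $B_I$ and $B_J$ are balanced. By symmetry so is $A_J$, and the spans of $B_I$ and $B_J$ are complementary. In particular, connectedness can be tested on $B$ as well as on $A$.

Let $\widetilde V$ be a smooth projective toric variety on whose cones all $\varphi_i$ are linear. The $f_i$ define general members $H_i$ of base point free linear systems on $\widetilde V$. Their intersection $\widetilde Z$ is smooth and transverse to the toric boundary.

\begin{lemma}\label{koszul}
Assume \eqref{eq:pair} and that $B$ is complete, but not necessarily that $A$ is. If $H^q(\widetilde Z,\O)\neq0$, then some $A_I$ is balanced with $\dim\Span A_I=|I|+q$. For a connected system of dimension $n\ge1$, the number $h^q(\widetilde Z,\O)$ is $1$ for $q=0,n$ and is $0$ otherwise.
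\end{lemma}

\begin{proof}
We use the Koszul complex, as in \cite{BB}. Let $\Delta_I=\sum_{i\in I}\Conv(A_i,0)$ and $H_I=\sum_{i\in I}H_i$. The cohomology of $\O(-H_I)$ sits in degree $\dim\Delta_I$, with a basis indexed by the relative interior lattice points of $\Delta_I$ \cite[Theorem 9.2.7]{CLS}. Such a point pairs to more than $-1$ with every $b\in B$, so it is the origin. Finally, the origin is relatively interior to $\Delta_I$ exactly when $A_I$ is balanced.
\end{proof}

For a divisor $P$ on a birational model of $Z(A)$, define $\trop P\in N$ by $\langle m,\trop P\rangle=\ord_P\chi^m$.

\begin{prop}\label{cy}
Take a connected three-dimensional system and a complete fan $\Sigma$ whose rays are generated by admissible vectors. The closure $X_\Sigma$ of $Z(A)$ in the toric variety $V_\Sigma$ is normal, with canonical singularities and $K\sim0$. If $\Sigma$ is projective, $X_\Sigma$ is a Calabi-Yau threefold. If $P$ is a prime divisor on $X_\Sigma$, or on any Calabi-Yau model of $Z(A)$, then $\trop P$ is zero or admissible.
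\end{prop}

\begin{proof}
Choose $\widetilde V$ with a morphism $\pi:\widetilde V\to V_\Sigma$. Then $K_{\widetilde V}+\sum H_i\sim E=\sum(\varphi(u)-1)D_u$, summed over the rays of $\widetilde V$. The divisor $E$ is effective and $\pi$-exceptional. By Kawamata--Viehweg vanishing, $R^j\pi_*\O(E-H_I)=0$ for all $j>0$ and all $I$. The Koszul complex then shows that $\O_{V_\Sigma}=\pi_*\O(E)\to\pi_*\O_{\widetilde Z}(E)$ is onto. Hence $X_\Sigma$ is normal and $K_{\widetilde Z}\sim E|_{\widetilde Z}$ is exceptional over it. With Lemma \ref{koszul}, this gives the first two assertions.

The log discrepancy of $P$ for the volume form is $\varphi(\trop P)$ plus its log discrepancy for $\widetilde Z$ with its reduced boundary. For the divisors in the statement the total is $1$, so $\varphi(\trop P)\le1$.
\end{proof}

\subsection{Links}
The following lemma lets us work entirely inside tori.

\begin{lemma}\label{special}
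Let $\mathcal Y\to C$ be a smooth morphism to a smooth curve, with irreducible three-dimensional fibers, and suppose $p_g(Y_0)>0$. Then $p_g(Y_t)>0$ for general $t$. If the very general $Y_t$ is birational to a Calabi-Yau threefold, then so is $Y_0$, and $Y_0\approx Y_t$.
\end{lemma}

\begin{proof}
After base change there is a projective semistable model with a component birational to $Y_0$. Three-forms on this component give sections of the dualizing sheaf of the central fiber, and $h^0$ of the dualizing sheaf is constant in the family. This proves the first assertion.

For the second we use \cite[Theorem 1.1 and the remarks after it]{KLSV}. It concerns a degeneration whose generic fiber is birational to a canonical $K$-trivial variety and whose central fiber has a reduced non-uniruled component. After base change, such a degeneration has a projective model with canonical $K$-trivial fibers, the central one birational to that component. Here $K\sim0$ because $p_g>0$, and $h^1(\O)$ is constant because the singularities are rational.
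\end{proof}

Fix a Calabi-Yau threefold $X$, and consider the family of all $r$-tuples of Laurent polynomials in $r+3$ variables with prescribed sets of allowed exponents. We say that it \emph{carries} $X$ if some member has a generically reduced three-dimensional component $Y$ obtained from $X$ by birational maps and finitely many passages from $Y_0$ to a very general $Y_t$ as in Lemma \ref{special}. The very general member then has such a component too. We always have $p_g(Y)>0$, so $Y$ is not uniruled. If the family is that of a connected system, then $X\approx Z(A)$.

Let $B$ be a complete colored set. Give each $b\in B$ a variable $x_b$, with class $[x_b]$ in $\Gamma=\operatorname{coker}(M\to\Z^B)$. Thus $M$ is the group of Laurent monomials of class zero. Let $\L(B)$ be the family of tuples of polynomials $F_i$ of class $\sum_{b\in B_i}[x_b]$. It depends only on the classes of the variables and equations, so we may recolor the variables in any way that gives the same sums. If a variable and an equation have the same class, we can solve for that variable in the general member. This \emph{cancellation} preserves the property of carrying $X$.

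Dividing $F_i$ by $\prod_{b\in B_i}x_b$ gives the largest sets $A_i(B)\subset M\setminus0$ satisfying \eqref{eq:pair}. We call $B$ \emph{connected} if $(A(B),B)$ is a connected system, and then write $Z(B)=Z(A(B))$. For every connected three-dimensional system $(A,B)$, Lemma \ref{special} gives
\begin{equation}\label{eq:move}
Z(A)\approx Z(B).
\end{equation}
In the rest of this section all systems have dimension three.

\begin{lemma}\label{criterion}
Suppose that $B$ contains a positive circuit $C$ meeting every color, that no other element of $B$ lies in $\Span C$, and that each color has at least two elements. If $\L(B)$ carries $X$, then $B$ is connected and $X\approx Z(B)$.
\end{lemma}

\begin{proof}
By Lemma \ref{koszul}, some $A_I(B)$ is balanced and spans a space of dimension $|I|+3$. It vanishes on $B_J$, where $J$ is the complement of $I$, so $\dim\Span B_J\le|J|$. The set $C\cap B_J$ is linearly independent and has at least $|J|$ elements. If $J\ne\emptyset$, then either it has more, or $B_J$ has an element outside $\Span C$. Both are impossible. So $A(B)$ is complete, and the system is connected because $C$ cannot split between complementary subspaces.
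\end{proof}

\begin{lemma}\label{merge}
Let $(A,B)$ be a connected system with $a\in A_1$ and $-a\in A_2$. Merge colors $1$ and $2$. Let $A'$ be the image of $A$ in $M/\Z a$. Let $B'$ consist of $B\cap a^\perp$ and the sums $b_++b_-$ with $b_\pm\in B$ and $\langle a,b_\pm\rangle=\pm1$. Discard zero vectors. Then $(A',B')$ is a connected system and $Z(A)\approx Z(A')$.
\end{lemma}

\begin{proof}
On $B$, the function $a$ takes only the values $0,\pm1$. Each $b_-$ has color $1$ and each $b_+$ has color $2$. So $B'$ is complete in $a^\perp$ and \eqref{eq:pair} holds. The other colors keep their vectors, which gives connectedness.

Write $f_1=1+\chi^a+\varepsilon g_1$ and $f_2=1+\chi^{-a}+\varepsilon g_2$, and replace $f_2$ by $(\chi^af_2-f_1)/\varepsilon=\chi^ag_2-g_1$. At $\varepsilon=0$ the first two equations become $\chi^a=-1$ and $g_1+g_2=0$, and we obtain $Z(A')$. Now apply Lemma \ref{special}.
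\end{proof}

A \emph{symmetric basis} for $B$ is a basis of $M$ which lies in $A(B)$ together with its negative. Its elements are quotients of two squarefree monomials, each using a single color.

\begin{prop}\label{quintic}
If $B$ is connected and either has one color or has a symmetric basis, then $Z(B)$ is linked to the quintic.
\end{prop}

\begin{proof}
With one color, $\Conv A(B)$ is reflexive. This is Skarke's theorem \cite{Sk}, and we recall a proof. Take independent lattice points $a_1,\dots,a_4$ on a facet at lattice distance greater than one. Some lattice point $m=\sum c_ja_j$ has $0\le c_j<1$ and $\sum c_j\notin\Z$. Replacing $c_j$ by $\{-c_j\}$ if necessary, we get $\sum c_j<2$, so $m\in A(B)$. Then $\sum c_j<1$, so $m$ is nonnegative on $B$, which is absurd.

By \cite{KS}, any two reflexive four-polytopes are joined by a chain of inclusions and lattice isomorphisms. Each inclusion is a link by \eqref{eq:move}.

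Given a symmetric basis, take $A$ to be this basis and its negative. If $r\ge2$, connectedness gives a pair $\pm a$ of different colors. Lemma \ref{merge} lowers $r$ and preserves the form of $A$.
\end{proof}

The last lemma of this section untwists a toric bundle.

\begin{lemma}\label{untwist}
Let $B$ be connected, let $F\subset B$ be balanced, and put $N_F=N\cap\Span F$. Suppose that $b_1,\dots,b_\ell\in B$ map to a basis of $N/N_F$, and that the rest of $B\setminus F$ maps into the negative orthant. Suppose also that the image of $B\setminus F$ has a symmetric basis. Form $B^0$ by replacing each element of $B\setminus F$ with its lift to $\Span(b_1,\dots,b_\ell)$. Then $B^0$ is connected and $Z(B)\approx Z(B^0)$. If $F\subset N_F$ also has a symmetric basis, then $Z(B)$ is linked to the quintic.
\end{lemma}

\begin{proof}
Let $b_j^*\in N_F^\perp$ be the dual basis. Given $a\in A_i(B)$, subtract nonnegative multiples of the $b_j^*$ until \eqref{eq:pair} is an equality at every $b_j$. The result $a^0$ lies in $A_i(B)\cup\{0\}$, agrees with $a$ on $N_F$, and is nonpositive on each $b_j$. So it is nonnegative on the new lifts of the other vectors.

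The nonzero $a^0$, together with the symmetric basis of $N_F^\perp$ and its negative, form a complete subset of $A(B)\cap A(B^0)$. Apply \eqref{eq:move} twice. Finally, $B^0$ is a direct sum, so symmetric bases of its two parts combine.
\end{proof}

\section{Blocks coming from minimal circuits}

From now on $(A,B)$ is a connected three-dimensional system, and $X$ is a Calabi-Yau threefold birational to $Z(A)$.

\subsection{Blocks}
A \emph{block} $g$ will be a set of colors together with a set $B_g$ of admissible vectors of these colors. We put $N_g=N\cap\Span B_g$ and
$$\omega_g=\operatorname{rank}N_g-|g|+1.$$
Initially each color is a block, with no vectors and with $\omega=0$. At each step we divide $N$ by the saturated span of all vectors chosen so far. We then choose a set $C=\{b_j\}$ of admissible vectors whose images $\bar b_j$ form a positive circuit. We take $|C|$ minimal, and subject to this, the lattice volume of $\Conv(\bar b_j)$ minimal.

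The blocks $h$ whose colors occur in $C$ are merged into one block $g$, with $B_g=C\cup\bigcup B_h$. Write $\sum w_j\bar b_j=0$ with coprime positive integer \emph{weights} $w_j$. Let $C_h$ be the part of $C$ with colors in $h$, and put
$$d_h=\sum_{C_h}w_j,\qquad m_h=\omega_h+|C_h|.$$

Each $B_g$ is balanced. Indeed, assume this for the earlier blocks. Then $A_i$ vanishes on $B_h$ whenever $i\notin h$, so their spans are independent. Consider the component of $\sum w_jb_j$ in the span of the blocks that are not merged. It is killed by $A_g$, and it is a nonnegative combination of $B_g$. So $\varphi$ vanishes on it, and it is zero. This proves the claim, and also
\begin{equation}\label{eq:omega}
\omega_g=\sum_h(m_h-1).
\end{equation}

The set $B_g$ and the nonzero restrictions of $A_g$ form a system on $N_g$ of dimension $\omega_g-1$. It is connected, by induction, since a splitting would split the circuit $C$. When $N$ is exhausted there is only one block, and it has $\omega=4$. By \eqref{eq:omega}, all blocks have $0\le\omega\le4$.

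\subsection{Averaging}
For positive integers $w_1,\dots,w_k$ and real numbers $c,v_j$ we have
\begin{equation}\label{eq:mean}
\int_0^1\fl{c+\sum_{j=1}^k\{v_j+sw_j\}}ds=c+\frac{k-1}2,
\end{equation}
because each $\{v_j+sw_j\}$ has mean $1/2$, and so does the fractional part of the whole sum. The next lemma is a colored covering radius estimate.

\begin{lemma}\label{lift}
Take some of the blocks present at a given step, let $L$ be the sum of their real spans, and let $x\in N+L$. There is $u\in N\cap(x+L)$ such that
$$\varphi_g(u)\le\fl{\omega_g/2+\varphi_g(x)}$$
for each of these blocks, and $\varphi_i(u)=\varphi_i(x)$ for all other colors.
\end{lemma}

\begin{proof}
If $L=0$, take $u=x$. Otherwise let $g$ be the most recently formed of the blocks, and let $L'$ be the span obtained on replacing $g$ by its constituents $h$. Choose $v_j$ with $x+\sum v_jb_j\in N+L'$. For each $s$, apply induction to $x+\sum\{v_j+sw_j\}b_j$. We get $u$ with
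$$\varphi_g(u)\le\sum_h\fl{\omega_h/2+\varphi_h(x)+\sum_{C_h}\{v_j+sw_j\}},$$
and with the required bounds for the colors outside $g$. By \eqref{eq:omega} and \eqref{eq:mean}, the right side has mean $\omega_g/2+\varphi_g(x)$. Choose $s$ where it is at most its mean.
\end{proof}

\begin{lemma}\label{minimal}
If the image $\bar u$ of an admissible vector equals $\sum c_j\bar b_j$ with $0\le c_j\le1$, then it is $0$ or one of the $\bar b_j$.
\end{lemma}

\begin{proof}
Suppose not, and let $k$ maximize $c_k/w_k=\rho$. Then $\bar u+\sum_{j\ne k}(\rho w_j-c_j)\bar b_j=0$ defines a positive circuit. As $|C|$ is minimal, no coefficient vanishes. The ratio of the new volume to the old is the $k$th barycentric coordinate of $\bar u$, namely
$$c_k+\Big(1-\sum c_j\Big)\frac{w_k}{\sum w_j}.$$
If $\sum c_j>1$, this is less than $c_k\le 1$. If $\sum c_j\le1$, then $\bar u$ lies in the old simplex and is not a vertex, so the ratio is again less than $1$. This contradicts the choice of $C$.
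\end{proof}

Suppose that all blocks present before a step have $\omega\le1$. For $c\in[0,1)^C$ put
$$\Lambda(c)=\sum_h\fl{\omega_h/2+\sum_{C_h}c_j}.$$
Apply Lemma \ref{lift} to $\sum c_jb_j$ and all the earlier blocks; those not merged contribute $0$. Lemma \ref{minimal} gives
\begin{equation}\label{eq:two}
\Lambda(c)\ge2\quad\text{whenever $\sum c_j\bar b_j$ is a nonzero lattice point.}
\end{equation}
The $c$ that give lattice points form circles $c_j=\{v_j+sw_j\}$, one for each torsion class modulo $\sum\Z\bar b_j$. The point is zero only when $c=sw$ with $0\le s<1/w_{\max}$. At all but finitely many points of each circle, \eqref{eq:omega} gives
\begin{equation}\label{eq:sym}
\Lambda(c)+\Lambda(1-c)=\omega_g.
\end{equation}

Say that $C$ is \emph{saturated} if $\sum\Z\bar b_j$ is a saturated sublattice. From \eqref{eq:two} and \eqref{eq:sym} we read off the following. For (3), take $s=1/2$.

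\begin{prop}\label{weights}
Suppose that all earlier blocks have $\omega\le1$.
\begin{enumerate}
\item If $\omega_g\le1$, then $C$ is saturated and all weights are $1$.
\item If $\omega_g\le3$, then $C$ is saturated and all weights are at most $2$.
\item If $w_{\max}=2$, and $o_h$ counts the vectors of weight one in $C_h$, then
\begin{equation}\label{eq:odd}
\sum_h\fl{(\omega_h+o_h)/2}\ge2.
\end{equation}
\end{enumerate}
\end{prop}

We stop at the first block with $\omega\ge2$. From here on $g$, $C$, $h$, $w_j$ refer to this step, and $\omega=\omega_g\in\{2,3,4\}$.

\subsection{Removing the earlier steps}
Define a colored set of variables $P_g$ as follows. It has one color for each $h$. This color contains a variable $x_j$ of weight $w_j$ for each $b_j\in C_h$. If $\omega_h=1$, it contains one more variable $z_h$, of weight $d_h$.

\begin{lemma}\label{convert}
Assume that $C$ is saturated. Let $B'$ be a complete set, colored by the colors of $g$, in a lattice $N'$ that contains $N_g$ as a saturated sublattice. Suppose that $B'\cap N_g=B_g$ and that $\L(B')$ carries $X$. Then $X$ is carried by a family $\L(B'')$ in which $B_g$ is replaced by the circuit of the weighted projective space $P_g$. The quotient lattice $N'/N_g$ and the images of the other vectors are unchanged, and the colors in each $h$ are merged.
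\end{lemma}

\begin{proof}
Go through the steps that built the blocks $h$, in order. By Proposition \ref{weights}(1), the first is the circuit of some $\P^\ell$, and the equations of other colors do not involve the coordinates of this $\P^\ell$. Let $Y$ be the relevant component. The fibers of the projection along $\P^\ell$ are open in linear spaces or quadrics. Since $Y$ is not uniruled, the projection is quasi-finite at a general point of $Y$.

If the step has $\omega=0$, there are $\ell+1$ linear equations, and their matrix has corank one at that point. Replace them by their determinant, as in \cite{GH}. This does not change the scheme locally. Each term of the determinant takes one monomial from each color. So \eqref{eq:pair} holds for the images $\bar b$ of the remaining vectors once the colors are merged.

If the step has $\omega=1$, there are $\ell-1$ linear equations and a quadric. Locally the scheme is the double cover given by the discriminant $\mathfrak d$ of the quadric on the line cut out by the linear equations. This is a bordered determinant of degree two in each equation. Hence its exponents pair to at least $-2$ with the remaining vectors of these colors, and to at least $0$ with the others. Replace the equations by
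$$\big((\zeta+\kappa)^2-\mathfrak d\big)/\zeta=0,$$
where $\zeta$ is a new torus coordinate and $\kappa$ is a general constant. Now \eqref{eq:pair} holds for the vectors $e=(0,1)$ and $(\bar b,-1)$ in the merged color, and $(\bar b,0)$ in the other colors.

After these changes, a later circuit becomes a circuit in the new lattice, once we add the vectors $e$ of the blocks it meets. The weight of such an $e$ is the total weight of the other vectors of its color in the circuit. So each later step with $\omega\le1$ has one of the two forms just treated, and the last step gives $P_g$.
\end{proof}

After using this lemma we always cancel the colors of $B''$ that consist of a single variable. Lemma \ref{criterion} then shows that $B''$ is connected and $X\approx Z(B'')$.

\begin{lemma}\label{symbasis}
Suppose that $C$ is saturated and $w_{\max}\le2$. Then $P_g$ has a symmetric basis, also after these cancellations, unless $\omega=4$ and it cancels to the family of bidegree $(6,6)$ in $\P(1,1,2,2,3,3)$. If $\omega\le3$, every $z_h$ has weight at most $\omega$.
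\end{lemma}

\begin{proof}
Fix a remaining $x_0$ of weight one, which exists by \eqref{eq:odd} if $w_{\max}=2$. Take the monomials $x_j/x_0$ for the other $x_j$ of weight one, and $z_h/\prod_{C_h}x_j$. For $w_j=2$ take $x_j/pq$, where $p,q$ are variables of weight one and the same color.

If $w_{\max}=2$ and there are no such $p,q$, then \eqref{eq:odd} gives two blocks with $\omega_h=o_h=1$ and $d_h>1$. By \eqref{eq:omega}, both have weights $(1,2)$, all other $m_h$ equal $1$, and $\omega=4$. This is the stated exception.

Now let $\omega\le3$ and $\omega_h=1$. If $C_h$ has only weights $1$, then $d_h=m_h-1\le\omega$. Otherwise the term of $h$ in \eqref{eq:odd} is at most $m_h-2$, while every term is at most the corresponding $m-1$. So $\omega=3$ and equality holds, which forces the weights of $C_h$ to be $(2)$ or $(1,2)$.
\end{proof}

\section{The case of weighted complete intersections}

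In this section and the next we assume that $\Cl(X)$ is torsion-free.

\begin{prop}\label{four}
If $\omega=4$, then $X$ is linked to the quintic.
\end{prop}

\begin{proof}
The equations with colors outside $g$ cut out a finite set in the quotient torus. It is a single point because $Z(A)$ is irreducible. So we may replace our system by that of $g$ and assume $N=N_g$.

\emph{Step 1: the admissible vectors generate $N$.} Otherwise they lie in a sublattice $N'=\{u:\langle m,u\rangle\in p\Z\}$ of prime index $p$. By Proposition \ref{cy}, the divisor of $\chi^m$ on $X$ is divisible by $p$. Hence $\chi^m$ is a $p$th power in $\C(X)$, and the preimage of $Z(A)$ in the torus of $N'$ is reducible. But $(A,B)$ is also a connected system on $N'$, so this contradicts Lemma \ref{koszul}.

\emph{Step 2: $C$ is saturated.} Otherwise Step 1 gives an admissible $u$ with $\bar u=\sum\gamma_j\bar b_j\notin\sum\Z\bar b_j$. Put $\gamma_j(s)=\gamma_j+sw_j$, $G_h(s)=\sum_{C_h}\gamma_j(s)$ and $\epsilon_h=\varphi_h(u)$. The function
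$$\Lambda(s)=\sum_h\fl{\omega_h/2+G_h(s)}-\sum_j\fl{\gamma_j(s)}$$
is at least $2$ by \eqref{eq:two}, has mean $2$, and is right continuous. So it is identically $2$.

Fix $s$. For small $\eta>0$ consider
$$x=\eta u+\sum_j\{(1-\eta)\gamma_j(s)\}b_j.$$
Its image lies in $\bar u+\sum\Z\bar b_j$ and does not depend on $\eta$. Letting $\eta\to0$ shows that it has the form $\sum c_j\bar b_j$ with $0\le c_j\le1$. Lemmas \ref{lift} and \ref{minimal} give
$$2\le\sum_h\fl{\omega_h/2+\eta\epsilon_h+(1-\eta)G_h(s)}-\sum_j\fl{(1-\eta)\gamma_j(s)}.$$
Comparing this with $\Lambda(s)=2$, we find
$$\#\{h: G_h(s)+\omega_h/2\in\Z,\ G_h(s)>\epsilon_h\}\le\#\{j:\gamma_j(s)\in\Z_{>0}\}.$$
Sum over all real $s\le s_0$, for $s_0$ large. The left side adds up to $\sum_h(\fl{\omega_h/2+G_h(s_0)}-\epsilon_h)$ and the right side to $\sum_j\fl{\gamma_j(s_0)}$. Thus $\Lambda(s_0)\le\sum\epsilon_h=1$, a contradiction.

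\emph{Step 3: the weights.} By Lemma \ref{convert}, $X$ is carried by a family of complete intersections in $P_g$. If $w_{\max}\le2$, then Lemma \ref{symbasis} and Proposition \ref{quintic} finish the proof, apart from the $(6,6)$ family, which reappears below.

Assume $w_{\max}\ge3$. Let $\nu_k$ be the number of equations of degree $k$ minus the number of variables of weight $k$. Since $\fl{1/2+sd}=\fl{2sd}-\fl{sd}$, the value of $\Lambda$ at $c_j=\{sw_j\}$ is Landau's function $\Lambda(s)=\sum\nu_k\fl{ks}$, familiar from the theory of factorial ratios \cite{Bob}. By \eqref{eq:two} and \eqref{eq:sym},
$$0\le\Lambda\le2\text{ on }[0,1/w_{\max}),\qquad\Lambda=2\text{ on }[1/w_{\max},1-1/w_{\max}).$$
Its jump at a reduced fraction with denominator $q$ is $\sum_{q\mid k}\nu_k$. Every $q$ other than $1,3,4,6,10$ occurs as such a denominator in $(1/3,2/3)$. Therefore $\nu_k=0$ for $k>6$, $k\ne10$, and
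$$\nu_5=-\nu_{10},\qquad\nu_2=-\nu_4-\nu_6-\nu_{10}.$$

We claim that $\nu_4,\nu_6,\nu_{10}\ge0$. First, $\nu_{10}=\Lambda(1/10)\ge0$. If $w_{\max}\ge4$, the jump at $3/10$ gives $\nu_{10}=0$, the jump at $1/4$ gives $\nu_4\ge0$, and $\nu_6=\Lambda(1/6)\ge0$. If $w_{\max}=3$, a weight above $3$ belongs to some $z_h$ and comes with an equation of twice that degree. The vanishing of the $\nu_k$ excludes first a largest weight above $5$, and then the weight $4$. So there are no variables of weight $4$ or $6$, and the claim follows.

Evaluating $\Lambda$ just before $1/3$ and at $1/3$ gives
$$\nu_4+\nu_6+2\nu_{10}\le2,\qquad\nu_3=2-\nu_4-2\nu_6-2\nu_{10}.$$
After all possible cancellations there are seven families. We list their weights, divided into colors whose sums are the degrees:
\begin{gather*}
(1,1,1,1,2),\quad(1,1,1,2,5),\quad(1,1,1\,|\,1,1,1),\quad(1,1,1\,|\,1,1,2),\\
(1,1,2\,|\,1,1,2),\quad(1,1,2\,|\,1,2,3),\quad(1,2,3\,|\,1,2,3).
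\end{gather*}
Lemma \ref{criterion} applies to each. When there are two colors, both contain a variable of weight one, and Lemma \ref{merge} applies to the quotient of these variables. Proposition \ref{quintic} completes the proof.
\end{proof}

\section{Genus one and K3 fibrations}

\subsection{The base}
Let $\omega\in\{2,3\}$, and let $J$ be the set of colors outside $g$. The equations $f_j$ for $j\in J$ define a variety $W$ of dimension $4-\omega$ in the torus of $N/N_g$. The general fiber of $Z(A)\to W$ comes from the connected system of $g$. So $W$ is irreducible, and $\C(W)$ is algebraically closed in $\C(X)$. In this section bars denote images in $N/N_g$.

Let $\psi(\bar u)$ be the minimum of $\varphi$ over the real lifts of $\bar u$. Then $\psi=\varphi_J+\psi_g$, with $\psi_g$ convex and piecewise linear. Choose a smooth projective fan on which $\psi_g$ and the $\varphi_j$ are linear, and which has a ray through the image of every admissible vector outside $N_g$. Let $\widetilde W$ be the closure of $W$.

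For a boundary divisor $E$ of $\widetilde W$, let $\bar u_E$ be the primitive generator of its ray. The residue volume form $\Omega$ of $W$ has order $\varphi_J(\bar u_E)-1$ along $E$. Call $E$ \emph{good} if $\bar u_E$ has an admissible lift $u_E$, and \emph{bad} otherwise. Divisors meeting $W$ are also called good, with $u_E=0$. We will use three facts.
\begin{enumerate}
\item[(a)] If $\psi(\bar u_E)<2-\omega/2$, then $E$ is good.
\item[(b)] Let $P$ be a prime divisor of $X$ or of some $X_\Sigma$. The generic point of its center on $\widetilde W$ lies in $W$ or in the open stratum of a boundary divisor $E$. In the second case $\trop P$ is an admissible lift of $e\bar u_E$, where $e=\ord_PE$.
\item[(c)] After refining the fan, there is a birational morphism $\widetilde W\to W_0$ to a normal projective variety with the following property. For each boundary divisor $E$ that it does not contract, some $e\bar u_E$ with $e\ge1$ has an admissible lift.
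\end{enumerate}
Fact (a) is Lemma \ref{lift}, and (b) follows from Proposition \ref{cy}.

For (c), take a projective simplicial fan whose rays are spanned by images of admissible vectors, and choose one admissible vector over each ray. Adding the lifted cones to those of a complete simplicial fan on $B_g$ gives a fan $\Sigma$. Then $X_\Sigma$ maps onto the normalization $W_0$ of the closure of $W$. Every divisor of $W_0$ is dominated by a divisor of $X_\Sigma$, so (b) applies.

We next explain how to replace the base. Let $S$ be a normal projective variety with a birational morphism $\widetilde W\to S$. Suppose that for each boundary divisor $E$ surviving on $S$ we have an admissible lift $u_E$ of some $e_E\bar u_E$. For $m\in M$ and $i\in g$, put
$$D(m)=\sum_E\frac{\langle m,u_E\rangle}{e_E}E,\qquad D_i=\sum_E\frac{\varphi_i(u_E)}{e_E}E.$$
Then $D(m)=\dv\chi^m$ for $m\in N_g^\perp$, and $D(a)+D_i\ge0$ for $a\in A_i$. Write $f_i=\sum f_{i,m}\chi^m$, where $m$ runs over a complement of $N_g^\perp$ in $M$ and $f_{i,m}\in\C(W)$. We obtain
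$$\dv f_{i,m}+D(m)+D_i\ge0.$$

Rescaling the fiber coordinates and the equations by functions on $S$ changes $D(m)$ and $D_i$ by arbitrary principal divisors, linearly in $m$. Suppose that $S$ is toric, for some torus action, and that all $e_E=1$. Suppose also that the $D_i$ are linearly equivalent to the parts, possibly empty, of a partition of the toric boundary. Make every $D(m)$ invariant. Then $X$ is carried by $\L(B')$, where $B'$ consists of $B_g$ and one vector over each ray generator of $S$. The $N_g$-component of this vector is the coefficient of $D(\cdot)$ along the corresponding divisor. We say that $X$ is \emph{carried over} $S$. The same applies when $S=\P^1$ and one invariant point has $e_E=2$. The base vectors are then $2$ and $-1$, and we say that $X$ is carried over $\P(1,2)$.

\subsection{K3 fibrations}

\begin{prop}\label{three}
If $\omega=3$, then $X$ is carried over $\P^1$ or $\P(1,2)$.
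\end{prop}

\begin{proof}
We have $\widetilde W=\P^1$, since $H^1(X,\O)=0$. By (c), at every boundary point some $e\bar u_E$ has an admissible lift, so $\varphi_J(\bar u_E)\le\psi(\bar u_E)\le1/e$. Thus $\Omega$ has no zeros, and has two simple poles, which we call $0$ and $\infty$. These are exactly the points whose lifts have color in $g$, and all other points are good.

At a bad point, (a) shows that $e=2$ is the only possibility. If both $0$ and $\infty$ were bad, then by (b) the coordinate of $\P^1$ would have even divisor on $X$. It would be a square in $\C(X)$, hence in $\C(W)$, which is false.
\end{proof}

\subsection{Genus one fibrations}
Now let $\omega=2$. By (a), a boundary curve is good as soon as some $e\bar u_E$ has an admissible lift. So the bad curves are contracted in (c), and by (b) no divisor of $X$ has its center inside them.

\begin{lemma}\label{prime}
There is $p\in\{2,3\}$ with the following property. Let $\widetilde W\to S$ be a birational morphism to a projective surface with quotient singularities, contracting all bad curves. Let $E$ be a bad curve with log discrepancy at most $1$ over $S$. Then its log discrepancy equals $1$. Moreover, if $k\ord_E$ is integral on the pullbacks of all Weil divisors of $S$, then $p\mid k$.
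\end{lemma}

\begin{proof}
Define $x\in N_\Q$ by $\langle m,x\rangle=\ord_ED(m)$, and put $c_h=\sum_{i\in h}\ord_ED_i$. Then $x$ lifts $\bar u_E$, and $\varphi_h(x)\le c_h$. On $S$ we have $\dv\Omega=-\sum D_i$, so the log discrepancy of $E$ is $\varphi_J(\bar u_E)+\sum c_h\ge\psi(\bar u_E)$. By (a) it cannot be less than $1$.

We have $kx\in N$ and $kc_h\in\Z$. As $C$ is saturated, the numbers $v_j$ in the proof of Lemma \ref{lift} can be taken in $\frac1k\Z$. That proof gives, for each $s$, a lattice lift of $\bar u_E$ on which $\varphi$ is at most
$$\varphi_J(\bar u_E)+\sum_h\fl{\omega_h/2+c_h+\sum_{C_h}v_j+sd_h}-\sum_j\fl{v_j+sw_j}.$$
This function has mean $2$, and it is at least $2$ because $E$ is bad. So it is constant, and the upward jumps from the first sum cancel the downward jumps from the second. By \eqref{eq:omega} there are two cases.

\emph{One block has $m_h=3$ and the rest have $m=1$.} All weights are $1$ by \eqref{eq:odd}, so all downward jumps lie in $\frac1k\Z$. The upward jumps of $h$ are spaced by $1/d_h$. Hence $p=d_h\in\{2,3\}$ divides $k$.

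\emph{Two blocks have $m_h=2$ and the rest have $m=1$.} By \eqref{eq:odd}, the two blocks contain only weights $1$. Suppose $k$ is odd, and count jumps in $\frac12+\frac1k\Z$ modulo $1$. Each of the two blocks has one upward jump there. Vectors of weight one have no downward jump there. A vector of weight two is alone in its $C_h$, and that block has one jump of each kind there. So the jumps do not cancel, and we may take $p=2$.
\end{proof}

\begin{prop}\label{two}
If $\omega=2$, then $X$ is carried over $\P^2$, a Hirzebruch surface $\mathbb F_n$, or $\P(1,1,2)$.
\end{prop}

\begin{proof}
The divisor $H=\sum\psi_g(\bar u_E)E$ is nef, and
$$K_{\widetilde W}+H=\sum(\psi(\bar u_E)-1)E=R-R',$$
where $R\ge0$ is supported on bad curves and $R'\ge0$ on good ones. The bad curves have negative definite intersection matrix. Contract bad $(-1)$-curves as long as possible. Each remaining bad curve has $K\cdot E\ge0$, and hence $R\cdot E\ge0$. Thus $R=0$, and the remaining bad curves are $(-2)$-curves. Contract them to Du Val points.

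Next contract $K$-negative extremal curves as long as possible. On a Du Val surface each such curve goes to a smooth point (\cite{Mo}, \cite[Lemma 3.3]{KM}). Let $S$ be the result and $\widetilde S$ its minimal resolution. All exceptional curves of $\widetilde S\to S$ are bad, and the center of each divisor of $X$ meets the smooth locus of $S$.

The group $\Cl(S)$ is torsion-free. Indeed, if $\dv\xi$ is divisible by $k$ on $S$, then it is divisible by $k$ on $X$. So $\xi$ is a $k$th power in $\C(X)$, hence in $\C(W)$.

The divisor $D=\sum D_i=-\dv\Omega$ is reduced, and $(S,D)$ is log canonical. It is nonzero because $h^2(\widetilde Z,\O)=0$. Also $H^1(S,\O)=0$. Therefore $S$ is a del Pezzo surface of Picard number one, or it has a $\P^1$-fibration over $\P^1$ with irreducible fibers.

There are no points of type $\mathrm D_n$ $(n\ge4)$ or $\mathrm E_n$. For these types the highest root is a fundamental weight, so one exceptional curve would allow $k=1$ in Lemma \ref{prime}. For a point of type $\mathrm A_l$, the lemma gives $p\mid l+1$.

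Suppose the Picard number is one. Since $\Cl(S)$ is torsion-free, the $(-2)$-curves generate $K^\perp\subset\operatorname{Pic}\widetilde S$. So $S$ is $\P^2$ or $\P(1,1,2)$, or its singularities are $\mathrm A_1+\mathrm A_2$, $\mathrm A_4$, $\mathrm D_5$, $\mathrm E_6$, $\mathrm E_7$ or $\mathrm E_8$. The previous paragraph excludes these six types.

Suppose $S$ is fibered and singular. A fiber through a singular point has multiplicity two, and its singularities are $2\mathrm A_1$, $\mathrm A_3$ or $\mathrm D_n$ \cite[Lemma 3.4]{KM}. There is only one such fiber, since two would give torsion in $\Cl(S)$. The surface $\widetilde S$ has a section $\sigma$ with $\sigma^2<0$. It meets an end of an $\mathrm A_l$ chain with $l\in\{1,3\}$, and no other bad curve. If $\sigma^2=-1$, its image is a $K$-negative curve of negative square, contrary to the choice of $S$. Otherwise contract its image to a cyclic quotient singularity. If $\sigma^2<-2$, the curves of the chain get log discrepancies less than $1$. If $\sigma^2=-2$, we get an $\mathrm A_{l+1}$ point, so $p$ divides both $l+1$ and $l+2$. Each case contradicts Lemma \ref{prime}. So a fibered $S$ is some $\mathbb F_n$.

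It remains to match the classes of the $D_i$ with a partition of the toric boundary. This is clear on $\P^2$. On $\mathbb F_n$ the boundary classes are $\sigma,\sigma+n\mathfrak f,\mathfrak f,\mathfrak f$, where $\mathfrak f$ is a fiber. As $D$ is reduced, it has a horizontal component other than $\sigma$. So some $D_i-\sigma-n\mathfrak f$ is an effective class, and we distribute $\sigma,\mathfrak f,\mathfrak f$ as required. On $\P(1,1,2)$ the degrees of the $D_i$ add up to $4$. One of them is at least $2$, since four rulings are not log canonical. We give it the boundary curve of degree two and distribute the other two.
\end{proof}

\subsection{Untwisting}\label{sec:untwist}
In each case of Propositions \ref{three} and \ref{two}, apply Lemma \ref{convert}. We get a connected $B''$ with $X\approx Z(B'')$, whose fiber circuit has a symmetric basis by Lemma \ref{symbasis}.

Over $\P^1$ or $\P^2$, Lemma \ref{untwist} links $X$ to the quintic. Over $\mathbb F_n$ we first untwist along the projection to $\P^1$. This turns the base into $\P^1\times\P^1$, and we apply the lemma again.

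Over $\P(1,1,2)$, call the base variables $t_0,t_1,y$. If $t_0$ and $t_1$ have the same color, then $t_1/t_0$ and $y/t_0t_1$ form a symmetric basis, and Lemma \ref{untwist} applies. Otherwise apply Lemma \ref{merge} to $t_1/t_0$. This keeps the fiber variables, merges two colors, and turns the base into $\P(1,2)$. Only this last base remains.

\section{K3 fibrations with one double fiber}

We now have a connected set, again called $B$, with $X\approx Z(B)$ and $\Gamma=\Z^2$. Its base variables $t,y$ have classes $(0,1)$ and $(0,2)$. Rename all the fiber variables $x_j$, with classes $(w_j,\tau_j)$, and let the equations have classes $(n_h,e_h)$. There are three more fiber variables than equations, and
$$\sum n_h=\sum w_j,\qquad\sum e_h=\sum\tau_j+3.$$
The following properties hold.
\begin{enumerate}
\item[(i)] The fiber has a symmetric basis.
\item[(ii)] All $w_j\le2$, except that a color with $n_h=6$ may contain one variable of weight $3$.
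\item[(iii)] Either at most one $w_j$ equals $2$, or the odd $w_j$ outnumber the odd $n_h$ by at least four.
\end{enumerate}
The first two come from Lemma \ref{symbasis}; note that the last merging of colors occurs only for $\omega=2$. For (iii), if the weights of $C$ were all $1$, then at most one $z_h$ has weight $2$, by \eqref{eq:omega}. Otherwise the excess in question is twice the left side of \eqref{eq:odd}, and it does not decrease under cancellation or merging.

\begin{lemma}\label{rigid}
Under these hypotheses, either $Z(B)$ is linked to the quintic or both of the following hold.
\begin{enumerate}
\item Every $n_h$ is $1$, $2$ or $4$.
\item $Z(B)$ is carried by the family with variables $t,y,x_i,x_i'$ and equations $F_i$, for $i=1,2,3$, where
$$[x_i']=[x_i]+[t],\qquad[F_i]=2[x_i'].$$
At least two of the $x_i$ have weight $1$, and the other has weight $1$ or $2$.
\end{enumerate}
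\end{lemma}

\begin{proof}
Let $b_t,b_y,b_j$ be the vectors of the variables, so that $b_t$ and $b_y$ map to $2$ and $-1$ in the base. For $s\in\R$ and $\eta\ge0$, consider
$$u=(\tfrac12+\eta)b_t+2\eta b_y+\sum_j\{w_js+(\tfrac12+\eta)\tau_j\}b_j.$$
The two relations among these vectors give $u\in-b_y+\sum\Z b_j$. So $u$ is a lattice point mapping to $1$. Adding up its coefficients in each color, we get
$$\varphi(u)\le\Lambda_\eta(s)=\sum_h\fl{n_hs+(\tfrac12+\eta)e_h}-\sum_j\fl{w_js+(\tfrac12+\eta)\tau_j}-1,$$
where $\varphi$ is computed from $A(B)$. If this is ever at most $1$, replace $b_t$ by $u$. The base becomes $\P^1$, and Lemma \ref{untwist} finishes the proof.

Assume then that $\Lambda_\eta\ge2$ always. Since $\Lambda_0$ has mean $2$, it is constant. Variables of weight at most $2$ have their jumps in $\frac14\Z$. By (ii), a color with $n_h\notin\{1,2,4\}$ has more upward than downward jumps outside $\frac14\Z$, and no color has fewer. This proves (1), and shows that all $w_j\le2$.

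Consider the jumps of $\Lambda_0$ modulo $1$. Give those of an equation the \emph{slope} $\mu=e_h/n_h$, and those of a variable the slope $\mu'=\tau_j/w_j$. In $\Lambda_\eta$ a jump is moved to the left by $\eta$ times its slope. As $\Lambda_\eta\ge2$ for small $\eta$, the upward and downward jumps at each point can be matched so that $\mu\ge\mu'$.

Define the \emph{phase} $\theta\in[0,2)$ of an upward jump at $s$ by $\theta\equiv2s+\mu\pmod2$, and define $\theta'$ for downward jumps in the same way. The phases of an equation are $2\alpha/n_h$ for $0\le\alpha<n_h$, and similarly for a variable. For matched jumps, $\mu-\mu'$ is nonnegative and congruent to $\theta-\theta'$ modulo $2$. So $\mu-\mu'\ge\theta-\theta'$. On the other hand,
$$\sum(\mu-\mu')=\sum e_h-\sum\tau_j=3=\sum(n_h-1)-\sum(w_j-1)=\sum(\theta-\theta').$$
Thus matched jumps have the same \emph{level} $\mu-\theta=\mu'-\theta'$, and they satisfy $\theta\ge\theta'$.

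The levels of an equation of degree two form a pair $\{\lambda,\lambda-1\}$, with $\lambda=\mu$. Those of a quartic form two such pairs, with $\lambda=\mu$ and $\lambda=\mu-\frac12$. For a variable of weight two, the jump of phase $1$ must be matched with the lower member of a pair. The variable then has class $(2,2\lambda)$, and its two levels are those of the pair. Different variables take different pairs in this way. Removing these levels from both sides determines the variables of weight one. There is one of class $(1,\mu)$ for each linear equation, and there are two, of classes $(1,\lambda)$ and $(1,\lambda-1)$, for each remaining pair.

Cancel the linear equations, and the equations of degree two whose pair is taken by a variable of weight two. If a pair of a quartic corresponds to variables $x',x$ of weight one, add a new variable of class $2[x']$ and an equation setting it equal to $x'^2$. Now each equation has class $2[x']$ and accounts for two variables, of classes $[x']$ and $[x']-[t]$. There are still three more fiber variables than equations, so there are three equations.

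Each quartic has a pair of nonintegral levels, which needs one of the original variables of weight two. Also, the excess of odd weights over odd degrees has not changed, and it now equals twice the number of equations of degree two. By (iii), there is at most one quartic.
\end{proof}

For example, suppose all three $x_i$ have class $(1,0)$. Over $t=0$ the equations become $y\,q_i(x)+q_i'(x')=0$. The reduced fiber is the classical Enriques quotient of an intersection of three quadrics in $\P^5$.

\begin{prop}\label{double}
A Calabi-Yau threefold carried by the family in Lemma \ref{rigid}(2) is linked to the quintic.
\end{prop}

\begin{proof}
Let $\lambda:\Gamma\to\Q$ be the linear function with $\lambda(t)=1$ and $\min_i\lambda(x_i)=0$. Lemma \ref{criterion} applies to each coloring used below.

\emph{Case 1: $\lambda$ vanishes on only one $x_i$, say $x_1$.} The other vectors still form a complete set, so we may delete the vector of $x_1$. This replaces $\Gamma$ by $\Gamma/\Z[x_1]$. Now $[x_1']=[t]$ and $[F_1]=[y]$. Cancel $y$ against $F_1$, and use the colors
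$$\{x_2,x_2',t\},\qquad\{x_3,x_3',x_1'\}.$$
Lemma \ref{merge}, applied to $x_1'/t$, leaves one color. Proposition \ref{quintic} then applies.

In the other cases $\lambda$ vanishes on at least two of the $x_i$, one of which has weight one. So $\lambda$ is integral, and two equations have $\lambda$-degree $2$. The remaining $x_i$ has $\lambda(x_i)\le2$. Otherwise $x_i$ and $x_i'$ would occur only in $F_i$, which is at most quadratic in them, and every component would be uniruled.

\emph{Case 2: $\lambda$ vanishes on $x_1$ and $x_2$, both of weight one.} Then $[x_1]=[x_2]$. Use the colors
$$\{x_1,x_2,y\},\qquad\{x_1',x_2'\},\qquad\{x_3,x_3',t\}.$$
Let $F$ be the circuit formed by the variables with $\lambda>0$. The corresponding base is $\P^1$, $\P^2$ or $\P(1,1,2)$, and it has a symmetric basis because $x_1$ and $x_2$ have the same color. A symmetric basis for $F$ consists of $x_1'/t$, $x_2'/t$ and $y/x_1'x_2'$, together with
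$$\{x_3'/t\},\qquad\{x_3/t,\ x_3'/x_3t\}\qquad\text{or}\qquad\{x_3/y,\ x_3'/x_3t\},$$
according as $\lambda(x_3)$ is $0$, $1$ or $2$. Apply Lemma \ref{untwist}.

\emph{Case 3: $\lambda$ vanishes exactly on $x_1$ of weight one and $x_3$ of weight two.} Then $[x_3]=2[x_1]$. Use the colors
$$\{x_3,y\},\qquad\{x_2,x_2',t\},\qquad\{x_1,x_1',x_3'\}.$$
If $\lambda(x_2)=1$, apply Lemma \ref{merge} to $x_2/x_1'$. Enlarge $A'$ to $A(B')$, and apply the lemma again to $x_3y/x_3't$. One color remains.

If $\lambda(x_2)=2$, regard $x_1,x_3$ as the variables of a new base $\P(1,2)$. The new fiber variables $t,x_1',x_3',y,x_2,x_2'$ have weights $1,1,1,2,2,3$, and the equations have degrees $2,6,2$. This fiber has the symmetric basis
$$x_1'/t,\qquad x_3'/t,\qquad y/x_1'x_3',\qquad x_2/y,\qquad x_2'/x_2t.$$
So (i)--(iii) hold for the new fibration, while conclusion (1) of Lemma \ref{rigid} fails. Hence the threefold is linked to the quintic.
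\end{proof}

\section{Proof of main result and an application}

We have now proved the following.

\begin{thm}\label{general}
Let $(A,B)$ be a connected three-dimensional system, with any number of colors. If $Z(A)$ is birational to a Calabi-Yau threefold $X$ with torsion-free class group, then $X$ is linked to the quintic.
\end{thm}

\begin{proof}
Construct the block $g$ of Section 3. If $\omega=4$, use Proposition \ref{four}. If $\omega$ is $2$ or $3$, then Propositions \ref{three} and \ref{two} and Section \ref{sec:untwist} either give the result or lead to the situation of Section 6. There Lemma \ref{rigid} and Proposition \ref{double} apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Deforming $X$ in its smooth family, we may take the coefficients in \eqref{eq:ci} to be very general. Since $X$ is smooth and $H_1(X,\Z)=0$, the group $\Cl(X)=\operatorname{Pic}(X)$ is torsion-free. Now apply Theorem \ref{general}.
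\end{proof}

Finally, we return to the compactifications of \cite{Fr}. For a nef partition of $\Delta$, a \emph{$\Delta^*$-maximal fan} is a complete simplicial fan whose rays pass through the nonzero lattice points of the dual polytope $\Delta^*$. It need not refine the normal fan of $\Delta$. These lattice points are exactly the admissible vectors, so Proposition \ref{cy} and Theorem \ref{main} give the following.

\begin{corollary}
Consider the irreducible nef partitions, of all codimensions, whose Batyrev--Borisov threefolds are simply connected. For each of them and each projective $\Delta^*$-maximal fan, the closure of \eqref{eq:ci} is a Calabi-Yau threefold. All of these threefolds are linked to one another and to every Batyrev hypersurface of dimension three.
\end{corollary}

\end{document}
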